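# Convolution and square in cyclic groups: exact critical values from real-rooted polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist constructed nonzero solutions of $f*f(2k)=\lambda f(k)^2$ on abelian groups of odd order from abelian varieties. His main theorem gives $\lambda$ up to a fourth root of unity, on a group that depends on the variety. We give a closed formula for $\lambda$. We then show that an integer polynomial $F$ of any degree, with simple negative roots and satisfying a necessary congruence modulo 4, gives explicit critical values on the cyclic group of order $F(1)$. It follows that $\mathbb Z/d\mathbb Z$ has at least $d^{(1/4-o(1))\log_2d}$ critical values, and this is sharp for Benoist's construction. We also show that the condition $\lambda\equiv1\bmod 2$ characterizes critical Weil numbers up to odd multiples, and we address three sign questions of Benoist.

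## 1. Introduction

### 1.1 Known results

Let $G$ be an abelian group of odd order $d$. A number $\lambda$ is *critical on $G$* if some nonzero $f:G\to\mathbb C$ satisfies
$$\sum_{l\in G}f(k+l)f(k-l)=\lambda f(k)^2\qquad(k\in G).$$
It is *$d$-critical* if this holds for $G=\mathbb Z/d\mathbb Z$. The critical values on $G$ form a finite Galois-stable set. They satisfy $\lambda\equiv1\bmod2$, meaning that $(\lambda-1)/2$ is an algebraic integer [B1, §2.1].

A **datum** consists of:

- a complex vector space $V$ of dimension $g$ with a positive Hermitian form $H$, linear in the first variable;
- a lattice $\Lambda\subset V$ that is self-dual for $\omega=\operatorname{Im}H$;
- a unitary map $\nu$ preserving $\Lambda\otimes\mathbb Q$ such that, with $\Lambda_p=\Lambda\otimes\mathbb Z_p$,
$$(\nu-1)\Lambda_2\subset2\Lambda_2,\qquad \omega(\nu x,x)\in4\mathbb Z_2\quad(x\in\Lambda_2).\tag{$\theta$}$$

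This is a principally polarized abelian variety with a unitary $\mathbb Q$-endomorphism preserving a theta structure of level 2. Put $G_\nu=\Lambda/(\Lambda\cap\nu\Lambda)$. Its order $d$ is odd.

**Benoist's theorem** [B2, Thm 4.4]. *For some $\kappa$ with $\kappa^4=1$, the number $\kappa\sqrt d\,\det_{\mathbb C}(\nu)^{1/2}$ is critical on $G_\nu$.*

In [B2] the root of unity is computed for particular families with $g\le2$, using symplectic matrix decompositions and Stark's formula. The main explicit $d$-critical values known are these.

- $\sqrt a+i\sqrt b$, for $a+b=d$ and $a\equiv(d+1)^2/4\bmod4$ [B1].
- Two families coming from abelian surfaces [B2, §6].
- Cyclotomic products attached to Lucas numbers, up to sign [B2, §7.4].
- Gauss sums and Jacobi sums [B3].

For prime $d$ these families contain $O(d^2)$ values. For general CM fields, [B2, §7.2] gives values up to a root of unity, on groups that need not be cyclic. I know of no later improvement of the general theorem.

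### 1.2 New results

**Theorem A (the exact value).** *Given a datum, let $V'=(1+\nu)V$ and let $t=(\nu-1)(\nu+1)^{-1}$ on $V'$. Write the eigenvalues of $\nu$ on $V'$ as $e^{2i\varphi_j}$ with $|\varphi_j|<\pi/2$. Let $\Gamma$ be the mean of the periodic function $\exp(\pi i\,\omega(x,tx))$ on $\Lambda\cap V'$. Then $\Gamma\ne0$, the phase $\gamma=\Gamma/|\Gamma|$ is a fourth root of unity, and*
$$\lambda=\gamma\sqrt d\,\exp\Big(i\sum_j\varphi_j\Big)$$
*is critical on $G_\nu$. If $V'=V$, then $\lambda=d\,\Gamma\det_{\mathbb C}\frac{1+\nu}2$.*

The next theorem replaces the geometric hypotheses by a congruence and makes the group cyclic. Call
$$F(y)=a\prod_{j=1}^g(1+\tau_j^2y)\in\mathbb Z[y],\qquad a>0,\quad\tau_1>\dots>\tau_g>0,\quad g\ge1,$$
**admissible** if $d=F(1)$ is odd and, for some $\eta=\pm1$,
$$F(y)F(-y)\equiv\eta F(y^2)\pmod4.\tag{1}$$
Then $\eta\equiv F(-1)\bmod4$. Put $\kappa=1$ if $\eta=1$, and $\kappa=-i$ if $\eta=-1$.

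Let $Q(T)=a\prod_j(T^2+\tau_j^2)$ and $K=\mathbb Q[T]/(Q)$, with conjugation $\bar T=-T$. The algebra $K$ is a product of CM fields $K_r$, one for each irreducible factor of $F$. Each index $j$ belongs to one of them.

A prime $\mathfrak p$ of some $K_r$ is **special** if $\bar{\mathfrak p}=\mathfrak p$, if $v_{\mathfrak p}(T)\neq0$, and if $\mathfrak p$ does not divide all the coefficients of $F$. It is *positive* or *negative* according to the sign of $v_{\mathfrak p}(T)$.

**Theorem B (all degrees, cyclic groups).** *If $F$ is admissible, then*
$$\kappa\sqrt a\,(1+i\tau_1)(1-i\tau_2)(1+i\tau_3)\cdots$$
*is $d$-critical.*

*More generally, let $\varepsilon\in\{\pm1\}^g$ and let $S$ be a set of special primes, of which $n(S)$ are negative. Suppose that, for each $K_r$, the number of its indices with $\varepsilon_j\ne(-1)^{j-1}$ has the same parity as the number of its primes in $S$. Then*
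$$(-1)^{n(S)}\kappa\sqrt a\prod_j(1+i\varepsilon_j\tau_j)$$
*is $d$-critical. It is the value of a datum with $G_\nu\simeq\mathbb Z/d\mathbb Z$ and with eigenvalues $(1+i\varepsilon_j\tau_j)/(1-i\varepsilon_j\tau_j)$.*

The first assertion is the main theorem of [B1] when $g=1$. It is [B2, Prop. 6.5] when $g=2$ and $a$ is odd.

**Theorem C (converse).**

*(a) For any datum, with eigenvalues $e^{2i\varphi_1},\dots,e^{2i\varphi_g}$, the polynomial $F_\nu(y)=d\prod_j(\cos^2\varphi_j+y\sin^2\varphi_j)$ lies in $\mathbb Z[y]$ and satisfies (1).*

*(b) Let $F$ be admissible, primitive and irreducible, and let $\varepsilon\in\{\pm1\}^g$. A $g$-dimensional datum with $|G_\nu|=F(1)$ and eigenvalues $(1+i\varepsilon_j\tau_j)/(1-i\varepsilon_j\tau_j)$ exists if and only if $K$ has a special prime or $\sum\varepsilon_j\equiv0\bmod4$. Whenever one exists, Theorem B provides one with $G_\nu$ cyclic.*

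These theorems have the following consequences.

**Corollary D (counting).** *Let $d$ be odd and $L=\log_2d$. The data with $|G_\nu|=d$, in all dimensions, give $2^{L^2/4+O(L\log L)}$ distinct critical values. The same estimate holds for data with $G_\nu$ cyclic. In particular there are at least $d^{(1/4-o(1))\log_2d}$ $d$-critical values.*

A *$d$-Weil number* is an algebraic integer all of whose conjugates have modulus $\sqrt d$.

**Corollary E (Weil numbers).** *Let $\lambda$ be a $d$-Weil number, with $d$ odd. Then $\lambda\equiv1\bmod2$ if and only if $m\lambda$ is $m^2d$-critical for some odd $m\geq1$.*

**Corollary F (signs).**

*(a) For every odd $m\ge5$, the number $-m$ is $m^2$-critical.*

*(b) For all but finitely many pairs of positive integers $(a,b)$ with $d=a+b$ odd and $a\equiv(d+1)^2/4\bmod4$, the number $-\sqrt a+i\sqrt b$ is $d$-critical.*

*(c) Let $n\ge5$ be odd, let $k$ run over the integers in $(0,n/2)$ prime to $n$, and put $L'_n=\prod_k(1+4\sin^2\frac{k\pi}n)$. Let $\varepsilon_k=\pm1$. If $n$ is a prime power, or if $\sum\varepsilon_k\equiv0\bmod4$, then $\prod_k(1+2i\varepsilon_k\sin\frac{k\pi}n)$ is $L'_n$-critical.*

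Part (a) answers the last question of [B1, §2.3], where $-3$ is found not to be 9-critical. Part (b) answers [B1, Question 2.11] for all large $d$, without the restriction $d\not\equiv2\bmod3$ made there. We do not determine the finite exceptional set. Part (c) proves the plus sign predicted in [B2, §7.4] whenever the abelian variety used there exists (see §8). For prime $n$, $L_n'$ is the $n$-th Lucas number.

**Sources of ideas.** Restricting theta functions to torsion subgroups is Benoist's idea. Gauss sums of Cayley forms are familiar from the character of the Weil representation [T]. The lattice in §4.1 is one of the modules attached to a binary form [Wo]. The twisting in §4.4 follows the method of [BT] for isometries of unimodular lattices. The counting is in the spirit of [DH] and [BCLPS].

Throughout, $e(x)=\exp(2\pi ix)$.

## 2. Proof of Theorem A

Write $|v|^2=H(v,v)$. For $k=1,2$ and $a\in V$, define operators on entire functions by
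$$(W_a^{(k)}\Psi)(v)=\exp\big(-k\pi H(v,a)-k\pi|a|^2/2\big)\Psi(v+a).$$
They satisfy $W^{(k)}_aW^{(k)}_b=e(-k\omega(a,b)/2)\,W^{(k)}_{a+b}$. Put $W_a=W_a^{(2)}$.

We use two classical facts [BL, Ch. 3]. There is an entire function $\vartheta\ne0$ with $W_a^{(1)}\vartheta=\pm\vartheta$ for all $a\in\Lambda$. The space $\mathcal T$ of entire functions fixed by all $W_a$, $a\in\Lambda$, has dimension $2^g$.

Let $N=\Lambda\cap\nu^{-1}\Lambda$. The pairing $e(\omega(a,\nu m))$ makes $G_\nu$ and $\Lambda/N$ dual, so these groups are isomorphic. Put $(R\Psi)(v)=\Psi(-\nu v)$, so that $W_aR=RW_{-\nu a}$. Then
$$B=R\sum_{m\in\Lambda/N}W_{\nu m}$$
is a well-defined endomorphism of $\mathcal T$.

**Step 1: $B$ is a scalar $\beta$.** The operators $W_{x/2}$, $x\in N$, preserve $\mathcal T$. Since $N$ has odd index, they give a projective representation of $\Lambda/2\Lambda$ with nondegenerate commutator $(-1)^{\omega(x,x')}$. This representation has dimension $2^g$, so it is irreducible.

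Let $x\in N$ and $c=x/2$. The operator $W_{-\nu c}$ commutes with every $W_{\nu m}$, so $W_cB=BW_{-\nu c}$. By $(\theta)$, the vector $a=-(1+\nu)x/2$ lies in $\Lambda$, and $\omega(c,a)=-\omega(x,\nu x)/4$ is an integer. Hence $W_{-\nu c}=W_cW_a=W_c$ on $\mathcal T$. Schur's lemma applies.

**Step 2: $\beta$ is critical.** Choose $z$ with $\vartheta(z)\neq0$. Then $f(m)=(W^{(1)}_{2\nu m}\vartheta)(z)$ defines a nonzero function on $\Lambda/N$.

Fix $k\in\Lambda$. The function $\phi=W^{(1)}_{2\nu k}\vartheta$ is an eigenvector of every $W^{(1)}_a$, $a\in\Lambda$. Therefore $\Psi(v)=\phi(z+v)\phi(z-v)$ lies in $\mathcal T$. Moreover $f(k+m)f(k-m)=(W_{2\nu m}\Psi)(0)$. Since $d$ is odd, summing over $m\in\Lambda/N$ gives $(B\Psi)(0)=\beta f(k)^2$.

Thus $\beta$ is critical on $G_\nu$, and so is $\lambda:=\bar\beta$.

**Step 3: $|\beta|^2=d$.** Take as inner product the mean value over $V$ of $\Psi\overline{\Psi'}e^{-2\pi|v|^2}$. It is preserved by $R$ and by the $W_a$. For $\Psi\in\mathcal T$, the $d$ functions $W_{\nu m}\Psi$ are eigenvectors of the $W_b$, $b\in\Lambda$, with the distinct characters $b\mapsto e(-2\omega(b,\nu m))$. They are therefore orthogonal, and $\|B\Psi\|^2=d\|\Psi\|^2$.

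**Step 4: the trace.** The Bargmann kernel for the weight $e^{-2\pi|x|^2}$ is $k_x(v)=2^ge^{2\pi H(v,x)}$. By unfolding, the reproducing kernel of $\mathcal T$ is $\sum_{a\in\Lambda}W_ak_x$. Hence
$$2^g\beta=\operatorname{tr}B=\int_{V/\Lambda}\sum_{(m,a)}I_{m,a}(x)\,dx,\qquad I_{m,a}(x)=2^g\,(W_xRW_{\nu m}W_aW_{-x}1)(0).$$
Here $(m,a)$ runs over $\Lambda^2/\{(c,-\nu c):c\in N\}$. The convergence is absolute, because $|I_{m,a}(x)|=2^g\exp(-\pi|(1+\nu)x-\nu m-a|^2)$.

For $b\in\Lambda$ the commutation rules give $I_{m,a}(x+b)=I_{m-b,a-b}(x)$. The orbits of this action of $\Lambda$ on pairs are represented by $(0,a)$ with $a\in\Lambda/(1+\nu)N$. Every stabilizer equals $\Lambda''=\Lambda\cap V''$, where $V''=\ker(1+\nu)$. Thus
$$\beta=\sum_{a\in\Lambda/(1+\nu)N}e^{-\pi|a|^2}\int_{V/\Lambda''}\exp\Big(2\pi\big[H(\nu x,a)+H(a,x)-H((1+\nu)x,x)\big]\Big)dx.$$

Split the integral along the orthogonal decomposition $V=V'\oplus V''$. On the compact torus $V''/\Lambda''$ the integrand is the character $e(2\omega(a,x))$. So only the terms with $a\in V'$ survive.

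On an eigenline of $\nu$ with eigenvalue $\zeta\neq-1$,
$$e^{-\pi|a|^2}\int_{\mathbb C}e^{2\pi(\zeta x\bar a+a\bar x-(1+\zeta)|x|^2)}dx=\frac1{2(1+\zeta)}\exp\Big(\pi\frac{\zeta-1}{\zeta+1}|a|^2\Big).$$
Since $H(ta,a)=-i\omega(a,ta)$, we obtain
$$\beta=C\,\bar\Gamma\,\det{}_{\mathbb C}\big((1+\nu)|_{V'}\big)^{-1}\quad\text{with } C>0.$$
Together with Step 3, this shows that $\Gamma\ne0$ and gives the first formula for $\lambda$. If $V'=V$, then $C=2^{-g}[\Lambda:(1+\nu)N]=2^{-g}d\,|\det_{\mathbb C}(1+\nu)|^2$, which gives the second.

Finally, $\gamma^8=1$, as for any nonzero quadratic Gauss sum. Both $\lambda$ and the eigenvalues of $\nu$ are $2$-adically congruent to $1$ modulo $2$. Hence $\gamma^2\equiv1\bmod2$, so $\gamma^2=\pm1$. ∎

**Example.** Let $s$ be an endomorphism of a principally polarized abelian variety, let $s^*$ be its adjoint, and put $t=s-s^*$. Suppose $1+t$ has odd degree. Then $\omega(x,tx)=2\omega(x,sx)$ is even on $\Lambda$. By Lemma 1 below, $\nu=(1+t)(1-t)^{-1}$ gives a datum. It has $\Gamma=1$ and $G_\nu=\Lambda/(1+t)\Lambda$, so $\lambda=\det_{\mathbb C}(1+t)$ exactly. In particular one can take $\kappa_\nu=1$ in [B2, Cor. 7.4].

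## 3. Local lattices

Let $t$ be a skew-adjoint operator on a symplectic $\mathbb Q_p$-space. Call a lattice $L$ **$t$-good** if it is self-dual, if $tL\subset L$, and if $\omega(tx,x)\in2\mathbb Z_p$ for all $x\in L$.

We use the following standard *reduction*. If $L$ is self-dual and $\Delta$ is an isotropic subspace, then the image of $L\cap\Delta^\perp$ in $\Delta^\perp/\Delta$ is self-dual. To see this, extend a basis of $L\cap\Delta$ to a symplectic basis of $L$. If $L$ is $t$-good and $t\Delta\subset\Delta$, the image is again $t$-good.

**Lemma 1.** *Let $L$ be a self-dual $\mathbb Z_2$-lattice.*

*(i) Let $t$ be skew-adjoint with $(1-t)L=L$. Then $\nu=(1+t)(1-t)^{-1}$ satisfies $(\theta)$ on $L$ if and only if $L$ is $t$-good. The same holds for $-\nu$.*

*(ii) Let $\nu$ be symplectic and satisfy $(\theta)$ on $L$, and put $w=(1+\nu)/2$. There is an orthogonal decomposition $L=L^+\oplus L^0\oplus L^-$ such that $w-1$ is topologically nilpotent on $L^+$, $w(w-1)$ is invertible on $L^0$, and $w$ is topologically nilpotent on $L^-$. The lattices $L^+$ and $L^0$ are good for $(w-1)/w$, and $L^-$ is good for $w/(w-1)$.*

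*Proof.* (i) We have $\nu-1=2t(1-t)^{-1}$, and $\omega(\nu x,x)=2\omega(tx',x')$ for $x=(1-t)x'$. Condition $(\theta)$ is unchanged by $\nu\mapsto-\nu$.

(ii) The lattice $L$ is a $\mathbb Z_2[w]$-module, and idempotents of this ring give the decomposition. The adjoint of $w$ is $w\nu^{-1}$, which is congruent to $w$ modulo $2\mathbb Z_2[w]$. So these idempotents are self-adjoint. Now apply (i) to $\nu$ on $L^+\oplus L^0$ and to $-\nu$ on $L^-$. ∎

**Lemma 2.** *Let $E$ be a finite product of finite extensions of $\mathbb Q_p$, with an involution whose fixed algebra is $E_0$. Let $t\in E^\times$ be topologically nilpotent with $\bar t=-t$. For $c\in E_0^\times$ put $\omega_c(x,y)=\operatorname{Tr}_{E/\mathbb Q_p}(ctx\bar y)$. If $(E,\omega_c)$ has a $t$-good lattice for one $c$, then it has one for every $c$.*

*Proof.* We first show that $U=(E,\omega_{c'})\oplus(E,-\omega_c)$ always has a $t$-good lattice. For this we may assume that $E_0$ is a field.

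If $c/c'$ is a norm from $E$, then $U$ is a sum of two $E$-stable Lagrangians. Take a $t$-stable lattice in one of them and its dual in the other.

Otherwise $U$ is the quaternion division algebra $E\oplus Ej$ with $j^2=c/c'$. Here $E$ acts on the left, and
$$\omega(x,y)=\operatorname{Tr}_{E_0/\mathbb Q_p}\operatorname{Trd}(c'tx\bar y).$$
Let $\mathcal O$ be the maximal order and $\mathfrak M$ its maximal ideal. The dual of $\mathfrak M^k$ is $\mathfrak M^{k_0-k}$ for a fixed $k_0$. So some power $J$ of $\mathfrak M$ satisfies $\mathfrak MJ^\vee\subset J\subset J^\vee$.

The algebra contains the unramified quadratic extension of $E_0$, so there is $b\in\mathcal O$ with $\operatorname{Trd}b=1$. For $x\in J^\vee$ we have $tbx\in J$, and therefore
$$\omega(tx,x)=2\,\omega(tbx,x)\in2\mathbb Z_p.$$
The quotient $J^\vee/J$ is a symplectic $\mathbb F_p$-space killed by $t$. The preimage of any Lagrangian subspace is $t$-good.

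Now suppose that $(E,\omega_c)$ has a $t$-good lattice. Then so does $U\oplus(E,\omega_c)$. Reducing by the diagonal of the last two summands gives a $t$-good lattice in $(E,\omega_{c'})$. ∎

## 4. Proof of Theorem B

Write $n=2g$ and $Q=\sum_{k=0}^nc_kT^k$. In $K$ put
$$w=\frac1{1-T},\qquad \nu=2w-1=\frac{1+T}{1-T},\qquad\ell(x)=\sum_{Q(\alpha)=0}\frac{x(\alpha)}{Q'(\alpha)}.$$
By partial fractions,
$$\ell(T^k)=0\quad(0\le k\le n-2),\qquad\ell(T^{n-1})=1/a,\qquad\ell(w)=1/d.\tag2$$
Since $\ell(\bar x)=-\ell(x)$, the form
$$\omega(x,y)=\tfrac12(-1)^{g-1}\ell(x\bar y)$$
is alternating. The number $Q'(i\tau_j)/i$ has sign $(-1)^{g-j}$. Hence
$$\omega(x,y)=\sum_j(-1)^{j-1}C_j\operatorname{Im}\big(x(i\tau_j)\overline{y(i\tau_j)}\big)\quad\text{with }C_j>0.\tag3$$

Put $q(x)=\frac12\omega(x,Tx)$. Let $e_p$ be the character of $\mathbb Q_p/\mathbb Z_p$ that agrees with $e$ on $\mathbb Z[1/p]$. The mean of $e(q)$ on a lattice is the product, over all primes $p$, of the means of $e_p(q)$ on its completions. We construct these completions one prime at a time.

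### 4.1 Odd primes

For $0\le k\le n$ put
$$z_k=\sum_{m\ge k}c_mT^{m-k}=-\sum_{m<k}c_mT^{m-k}\in K.\tag4$$
Then $z_0=0$, $\bar z_k=(-1)^kz_k$ and $Tz_{k+1}=z_k-c_k$. We also have
$$\frac{Q(T)-Q(X)}{T-X}=\sum_{k=0}^{n-1}z_{k+1}X^k.$$
By Euler's dual basis formula, $\ell(T^mz_{k+1})=\delta_{mk}$ for $0\le m,k<n$.

Let $M$ be the lattice with basis
$$1,\;T,\;\dots,\;T^{g-1},\;z_1,\;\dots,\;z_g.$$
It contains every $z_k$. In this basis the Gram matrix of $\ell(x\bar y)$ is integral. Its upper left block is zero, and its off-diagonal blocks are diagonal with entries $\pm1$. So $L_p:=M\otimes\mathbb Z_p$ is self-dual for $\omega$ when $p$ is odd.

*The group.* Let $M'$ be the span of the basis vectors other than $T^{g-1}$. Then $TM'\subset M$, so $(1-T)M'\subset M\cap\nu^{-1}M$. Modulo $(1-T)M'$, every basis vector is congruent to an integer. Hence $M/(M\cap\nu^{-1}M)$ is generated by $1$.

Setting $X=1$ above gives $dw=z_1+\dots+z_n$, so $d\nu\in M$. On the other hand $\ell(M)\subset\mathbb Z$ and $\ell(\nu)=2/d$. Therefore
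$$M/(M\cap\nu^{-1}M)\simeq\mathbb Z/d\mathbb Z.\tag5$$

*The quadratic form.* For $p$ odd, $x'\in M'\otimes\mathbb Z_p$ and $Y\in\mathbb Z_p$, the inclusion $TM'\subset M$ and (2) give
$$q(x'+2YT^{g-1})\equiv-Y^2/a\pmod{\mathbb Z_p}.\tag6$$

*Multipliers.* We shall need that $z_kM\subset M$ for all $k$. Let $0\le m<n$. By (4), $T^mz_k$ is an integer polynomial of degree $<m$ if $m\ge k$. If $m<k$, it differs from $z_{k-m}$ by such a polynomial. Thus $T^mz_k\in M$ for $m<g$.

The same description shows that $T^mz_k$ is an integer polynomial of degree $<n$ for every $m<n$. Hence the coordinates $\ell(T^mz_kz_j)$ of $z_kz_j$ in the basis $z_1,\dots,z_n$ are integers, and $z_kz_j\in M$.

### 4.2 The prime 2

The characteristic polynomial of $w$ is $d^{-1}\sum_kc_k(X-1)^kX^{n-k}$. It lies in $\mathbb Z_2[X]$ and has constant term $a/d$. So $R=\mathbb Z_2[w]$ is an order, $\nu\in R^\times$, and $a\in wR$.

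Since $\bar w=w/\nu$ and $\nu\equiv1\bmod2R$, we have
$$u+\bar u\in2R\quad(u\in R),\qquad u+\bar u\in2wR\quad(u\in wR).\tag7$$

Put
$$\ell_2(x)=\ell\big((1-T^2)^{g-1}x\big)=\ell(w^{2-n}\nu^{g-1}x).$$
By (2), the functional $x\mapsto\ell(w^{2-n}x)$ vanishes on $1,\dots,w^{n-2}$ and equals $1/d$ on $w^{n-1}$. So $\ell_2(x\bar y)$ is a unimodular form on $R$.

Let $h(T)=T^gF(1/T)$. Condition (1) says that
$$h(T)h(-T)=(-1)^g\eta\,Q(T)+4r(T)$$
with $r\in\mathbb Z[T]$ of degree at most $n$. Put $\xi=h(T)w^g$ and $\rho=r(T)w^n\nu^{-g}$. Both lie in $R$, because $Tw=w-1$. Comparing leading coefficients gives
$$\xi\bar\xi=4\rho,\qquad\xi\equiv(-1)^ga\equiv0\pmod{wR},\qquad\rho\equiv\frac{a(a-\eta)}4\pmod{wR}.\tag8$$

As a polynomial in $w$, the element $\xi$ has degree $g$ and odd leading coefficient $d$. Also $\xi^2\equiv\xi\bar\xi\equiv0\bmod2R$. So the characteristic polynomial of $w$ reduces modulo 2 to the square of this polynomial. Consequently $I=2R+\xi R$ has index $2^g$ in $R$.

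Define
$$L_2=(1-T)^{g-1}I.$$
The form $\omega$ is integral on $L_2$, because $I\bar I\subset2R$. Its determinant there is a unit times $(2^g)^2\,2^{-n}=1$. So $L_2$ is self-dual.

For $x=2y+\xi z$ with $y,z\in R$, formulas (7) and (8) give
$$\frac{x\bar x}4\in R,\qquad\frac{x\bar x}4\equiv Y^2+\frac{a(a-\eta)}4Z^2\pmod{wR}.$$
Here $Y,Z\in\mathbb Z_2$ are the constant terms of $y,z$ in the basis $1,w,\dots,w^{n-1}$. Put $\tilde x=(1-T)^{g-1}x$. Then
$$\omega(\nu\tilde x,\tilde x)=\pm\ell_2(wx\bar x)\in4\mathbb Z_2.$$
Since also $\nu-1\in2R$, condition $(\theta)$ holds on $L_2$, and $\nu L_2=L_2$.

Finally, $TwR\subset R$ and $\ell_2(T)=(-1)^{g-1}/a$. Therefore
$$q(\tilde x)\equiv-\frac{Y^2}a+\frac{\eta-a}4Z^2\pmod{\mathbb Z_2}.\tag9$$

### 4.3 The alternating signs

Let $\Lambda\subset K$ be the lattice with completions $L_p$. Identify $K\otimes\mathbb R$ with $\mathbb C^g$ by evaluating at the roots $(-1)^{j-1}i\tau_j$. By (3), $\omega$ is the imaginary part of a positive Hermitian form. We have thus built a datum with $t=T$, and $G_\nu\simeq\mathbb Z/d\mathbb Z$ by (5).

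By (6) and (9),
$$\Gamma=\Big(\frac1a\sum_{Y\bmod a}e(-Y^2/a)\Big)\Big(\frac12\sum_{Z\bmod2}e\big((\eta-a)Z^2/4\big)\Big).$$
The constant term of (1) shows that $a\equiv\eta$ or $a\equiv0\bmod4$. We now use Gauss's evaluation of quadratic sums.

- If $a\equiv\eta$, the two factors are $\kappa/\sqrt a$ and $1$.
- If $a\equiv0$, they are $(1-i)/\sqrt a$ and $(1+\eta i)/2$.

In both cases $\Gamma=\kappa/\sqrt a$. Since $d=a\prod(1+\tau_j^2)$, Theorem A gives the first assertion of Theorem B.

### 4.4 General signs

Let $K_0$ be the totally real subalgebra of $K$. We use the converse of Hilbert reciprocity [OM, 71:19]. For a quadratic extension of number fields, it says that any finite set of nonsplit places of even cardinality is exactly the set of places where some element of the base field fails to be a local norm.

By the parity hypothesis, there is therefore $s\in K_0^\times$ with two properties:

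- $s(i\tau_j)$ has sign $(-1)^{j-1}\varepsilon_j$;
- among the finite places, $s$ is a non-norm exactly at those below $S$.

Put $\omega'(x,y)=\omega(sx,y)$, and identify $K\otimes\mathbb R$ with $\mathbb C^g$ using the roots $i\varepsilon_j\tau_j$. By (3), $\omega'$ is the imaginary part of a positive Hermitian form. It remains to choose local lattices for $\omega'$.

*Primes not below $S$.* For almost all $p$, the lattice $L_p$ equals $\mathbb Z_p[T]$ and $s$ is a unit of this ring. For those $p$ we keep $L_p$, and the local mean remains $1$. For any other $p$ not below $S$, write $s=u\bar u$ in $K\otimes\mathbb Q_p$ and take $u^{-1}L_p$. Multiplication by $u^{-1}$ is an isometry commuting with $T$, so all local properties are preserved.

*Primes below $S$.* Write $K\otimes\mathbb Q_p=E^+\times E^0\times E^-$ according to the sign of the valuation of $T$. We claim that $L_p=L^+\oplus L^0\oplus L^-$ accordingly, with $L^\pm$ good for $T^{\pm1}$.

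For $p=2$ this is Lemma 1(ii). For odd $p$, let $k$ and $k'$ be the first and last indices for which $c_k$ and $c_{k'}$ are $p$-adic units. They exist because $p$ lies below a special prime. By (4):

- $z_k$ is a unit on $E^+$ and is topologically nilpotent elsewhere;
- $z_{k'}-c_{k'}$ is a unit on $E^-$ and is topologically nilpotent elsewhere.

Both elements preserve $L_p$. So do the idempotents of $E^\pm$, which are limits of their powers. When $E^\pm\ne0$, the identities $Tz_k=z_{k-1}-c_{k-1}$ and $T^{-1}(z_{k'}-c_{k'})=z_{k'+1}$ show that $T^{\pm1}$ preserves $L^\pm$. This proves the claim.

On $E^0$ the element $s$ is a norm, and we transport $L^0$ as before. On $E^\pm$, Lemma 2 provides a $T^{\pm1}$-good lattice for $\omega'$. The map $\nu$ is an automorphism of any such lattice, so the group $G_\nu$ is unchanged. When $p=2$, condition $(\theta)$ holds by Lemma 1(i). We have obtained a datum with $G_\nu\simeq\mathbb Z/d\mathbb Z$.

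*The phase.* The local mean on $E^+$ is $1$ for both forms, and the mean on $E^0$ is unchanged. For $E^-$ we use two facts from [We].

1. If a nondegenerate $p$-adic quadratic form $q$ is integral on a lattice, then the phase of the mean of $e_p(q)$ on the dual lattice depends only on $q$. It is the Weil index of $q$.
2. For a quadratic extension $E/E_0$ of $p$-adic fields, the Weil index of $\operatorname{Tr}_{E_0/\mathbb Q_p}(cx\bar x)$ changes sign when $c$ is multiplied by a non-norm.

If $L$ is $T^{-1}$-good, then $q$ is integral on $T^{-1}L$, and the dual of $T^{-1}L$ for the polar form $\omega(x,Ty)$ is $L$. So the phase on $E^-$ is the Weil index, for $\omega$ and for $\omega'$ alike. Each negative prime in $S$ changes its sign once.

Thus $\gamma=(-1)^{n(S)}\kappa$, and Theorem A completes the proof. ∎

## 5. Proof of Theorem C

Over any commutative ring, the class of $k(y)k(-y)$ modulo 4 depends only on the polynomial $k$ modulo 2. Hence (1) is equivalent to
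$$F(y^2)\equiv\eta\,k(y)k(-y)\pmod4\quad\text{for some }k\in\mathbb Z_2[y],\tag{10}$$
because (10) forces $k\equiv F\bmod2$.

**(a)** With $w=(1+\nu)/2$ we have
$$F_\nu(y^2)=d\,\det{}_{\mathbb Q}\big(w+y(w-1)\big).$$
This polynomial is integral at 2 by $(\theta)$. At an odd prime it is, up to sign, the determinant of a pencil of maps from $\Lambda\cap\nu^{-1}\Lambda$ to $\frac12\Lambda$, taken in bases of $\Lambda\cap\nu^{-1}\Lambda$ and $\Lambda$. So $F_\nu\in\mathbb Z[y]$.

By Lemma 1(ii), $F_\nu(y^2)$ is a 2-adic unit times $\det(1+yt)\det(y+t')$, where $t$ and $t'$ act on lattices that are good for them. Every unit is $\pm1$ modulo 4, and $\det(y+t')$ is the reversal of $\det(1+yt')$. So it suffices to treat $\det(1+yt)$ on a $t$-good lattice.

Let $J$ be the Gram matrix of $\omega$. The Gram matrix of $\omega(x,tx')$ is symmetric with even diagonal, so it equals $B+B^{\mathsf T}$ with $B$ integral. For $A$ alternating and $C$ arbitrary, expansion to first order gives
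$$\det(A+2C)\equiv\operatorname{Pf}(A)\operatorname{Pf}\big(A+2(C-C^{\mathsf T})\big)\pmod4.$$
Indeed, both sides are congruent to $\det A+2\operatorname{tr}(\operatorname{adj}(A)C)$. Take $A=J+y(B-B^{\mathsf T})$ and $C=yB^{\mathsf T}$, and put $k(y)=\operatorname{Pf}A$. Then
$$\det\big(J+y(B+B^{\mathsf T})\big)\equiv k(y)k(-y)\pmod4.$$
This proves (10).

**(b)** Suppose that a datum exists and that $K$ has no special prime. The space $\Lambda\otimes\mathbb Q$ is a line over $K$, with $T$ acting as $t$. The symmetric form $b(x,y)=\omega(tx,y)$ has signature $2\sum\varepsilon_j$.

We show that $b$ admits an even unimodular lattice at every prime $p$. For almost all $p$, the lattice $\Lambda_p$ is one. In general, let $W^0\subset\Lambda\otimes\mathbb Q_p$ be the sum of the completions at which both $\nu$ and $t$ are units. None of the remaining primes is self-conjugate, because $\nu\bar\nu=1$ and there is no special prime. So the orthogonal complement of $W^0$ is hyperbolic for $b$, and has an even unimodular lattice.

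On $W^0$ it suffices to find a $t$-good lattice. For $p=2$, Lemma 1(ii) provides one.

Let $p$ be odd. For a lattice $L$ put $\delta(L)=[L+\nu L:L]$. By the Smith normal form, $\delta(L)$ is the largest $p$-adic absolute value of a minor of $\nu$, the empty minor being $1$. It is therefore at least the product of the corresponding indices for the graded pieces of any $\nu$-stable flag.

Use the flag $\Delta\subset\Delta^\perp$, where $\Delta$ is the isotropic subspace on which the eigenvalues of $\nu$ have absolute value $>1$. Let $L'$ be the reduction of $\Lambda_p$ in $\Delta^\perp/\Delta$. Then
$$|d|_p^{-1}=\delta(\Lambda_p)\ge\big|\det(\nu|_\Delta)\big|_p\;\delta(L').$$
The polynomial $d\det_{\mathbb Q}(X-\nu)=(X+1)^{2g}Q\big(\frac{X-1}{X+1}\big)$ is primitive at $p$. Gauss's lemma therefore gives $|\det(\nu|_\Delta)|_p=|d|_p^{-1}$. So $\delta(L')=1$, and $L'$ is self-dual and $\nu$-stable. The summand of $L'$ on which $\nu^2-1$ is invertible is a $t$-good lattice in $W^0$.

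These local lattices define an even unimodular $\mathbb Z$-lattice. Its signature is divisible by 8 [Se, Ch. V]. Hence $\sum\varepsilon_j\equiv0\bmod4$.

Conversely, if $K$ has a special prime, Theorem B realizes every $\varepsilon$ with $|S|\le1$. If it has none, the necessity just proved applies to the alternating signs and shows that $g$ is even. Then $\sum\varepsilon_j\equiv0\bmod4$ means that $\varepsilon$ differs from the alternating signs in an even number of places. Theorem B applies with $S=\emptyset$. ∎

## 6. Proof of Corollary D

Let $C_k(u)$ be the $k$-th Chebyshev polynomial evaluated at $2u-1$. It is bounded by 1 on $[0,1]$, and for $k\ge1$ its leading coefficient is $4^k/2$.

**Upper bound.** For a datum put $u_j=\sin^2\varphi_j$. By Theorem C(a),
$$d\prod_j(u-u_j)=u^gF_\nu(1-1/u)\in\mathbb Z[u].$$
Remove the factors $u$ and $u-1$. This leaves $P\in\mathbb Z[u]$ of some degree $h$, with leading coefficient $d$ and all roots in $(0,1)$. From $1\le|P(0)P(1)|\le d^24^{-h}$ we get $h\le L$.

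The critical value is one of the at most $2^{h+2}$ numbers
$$\zeta\sqrt d\prod_{j=1}^h\big(\sqrt{1-u_j}\pm i\sqrt{u_j}\big),\qquad\zeta^4=1.\tag{11}$$

Fix the coefficients of $P$ in degrees greater than $h-k$. By Newton's identities, $\sum_jC_k(u_j)$ is then an affine function of the coefficient of $u^{h-k}$, with slope $\pm k4^k/(2d)$. This sum lies in $[-h,h]$. So that coefficient takes at most $1+4Ld\,4^{-k}$ values.

Since $\sum_{k\ge1}\max(L-2k,0)\le L^2/4$, the total number of critical values is at most $2^{L^2/4+O(L\log L)}$.

**Lower bound.** Let $d$ be large. Choose distinct primes $p,q\nmid2d$ of size $O(L)$, and put $m=4p^2q^2$. Let $g$ be the largest integer with $gm4^g\le d$. Then $g=L/2-O(\log L)$. Fix a monic polynomial $P_0$ of degree $g-1\geq2$ that is irreducible modulo $q$.

Consider the polynomials $P\in\mathbb Z[u]$ of degree $g$ with leading coefficient $d$ such that
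$$P\equiv du^g\pmod 4,\qquad P\equiv du^g+p\pmod{p^2},\qquad P\equiv duP_0+q\pmod{q^2}.$$
Write $P=\sum_k\gamma_kC_k$, so that $\gamma_g=2d\,4^{-g}$. Require also that $|\gamma_k|<\gamma_g/g$ for all $k<g$.

Choose the coefficients of $P$ from the top down. The coefficient of $u^k$ must lie in a given class modulo $m$, and in an open interval of length at least $2m4^k$. This leaves at least $4^k$ choices. So there are at least $2^{g^2-g}$ such polynomials.

Each $P$ alternates in sign at the $g+1$ extremal points of $C_g$. So it has $g$ simple roots $u_j$ in $(0,1)$. The polynomial
$$F(y)=(1-y)^gP\Big(\frac1{1-y}\Big)=d\prod_j(1-u_j+u_jy)$$
is congruent to $d$ modulo 4, hence admissible. Theorem B gives a $d$-critical value $\lambda_P$. This value and all its Galois conjugates have the form (11).

The polynomial $P$ is separable modulo $q$. Exactly one root $u_*$ has $q$-adic valuation 1, while the other $u_j$ and all the $1-u_j$ are units. So some element $\sigma$ of an inertia group at $q$ negates $\sqrt{u_*}$ and fixes $i$, $\sqrt d$ and all the other radicals in (11). Then
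$$\operatorname{Re}(\lambda_P/\sigma\lambda_P)=1-2u_*.$$
The root $u_*$ determines $P$, because $P$ is Eisenstein at $p$. Thus $P$ is determined by $\lambda_P$ together with one of its at most $2^{g+2}$ conjugates.

We obtain at least $2^{g^2-2g-2}=2^{L^2/4-O(L\log L)}$ distinct $d$-critical values. ∎

## 7. Proof of Corollary E

If $m\lambda$ is critical with $m$ odd, then $\lambda\equiv m\lambda\equiv1\bmod2$.

Conversely, suppose $\lambda\equiv1\bmod2$. Choose $\delta\neq\lambda$ with $\delta^2=\pm d\equiv1\bmod4$, and put $\xi=\lambda/\delta$. In the CM field $E=\mathbb Q(\lambda,\delta,i)$ we have $\xi\bar\xi=1$ and $\xi\ne1$. Moreover $\xi$ is a unit away from $d$, and $\xi\equiv1\bmod2$ at the primes above 2.

By Chebotarev's theorem, there are self-conjugate primes $\mathfrak p_1,\mathfrak p_2$ of $E$ above distinct rational primes $p_1,p_2\nmid2d$. The group $E^1=\{\nu\in E:\nu\bar\nu=1\}$ satisfies weak approximation, by Hilbert's Theorem 90. So we may choose $\nu_2,\nu_4\in E^1$ that are

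- close to $1$ at all places above $2p_2$;
- close to $\xi$ at all places above $p_1$;
- in any prescribed nonempty open sets at the infinite places.

Put $\nu_1=\xi/\nu_2$ and $\nu_3=\xi/\nu_4$. Since $\xi\ne1$, we can arrange that the numbers $\sigma(\nu_r)$, for all $r$ and all embeddings $\sigma$, are pairwise distinct. This excludes only a closed nowhere dense set at infinity.

Let $E_0$ be the real subfield of $E$. For $\nu\in E^1$ put
$$A_\nu(y)=N_{E_0/\mathbb Q}(1-u+uy),\qquad u=\tfrac14(1-\nu)(1-\bar\nu).$$
Then $A_1=1$, and $A_\xi$ is integral at $2$, $p_1$ and $p_2$. At these primes, $A=\prod_rA_{\nu_r}$ is close to $A_\xi^2$. So there is $m\geq1$ prime to $2p_1p_2$ such that $F=m^2dA$ lies in $\mathbb Z[y]$, and $F\equiv dA_\xi^2\bmod4$. By (10), with $k(y)=A_\xi(y^2)$, the polynomial $F$ is admissible. It has $F(1)=m^2d$ and $\eta\equiv d\bmod4$, so $\kappa\sqrt d=\pm\delta$.

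Its algebra is $K=E^4$, with $T=\big(\frac{\nu_r-1}{\nu_r+1}\big)_r$. Each of the four factors has a positive special prime, namely $\mathfrak p_1$ or $\mathfrak p_2$. So Theorem B allows every sign vector with $n(S)=0$. That is, for any CM types $\Phi_1,\dots,\Phi_4$ of $E$, the number
$$\kappa m\sqrt d\,\prod_{r=1}^4\prod_{\sigma\in\Phi_r}\sigma(\nu_r)^{1/2}\tag{12}$$
is $m^2d$-critical, where the square roots are principal.

Take $\Phi_1=\Phi_2$ containing the identity embedding. Let $\Phi_3=\Phi_4$ consist of the identity and the conjugates of the other elements of $\Phi_1$. The square of the double product in (12) is then $\xi^2$. So (12) equals $\pm m\lambda$.

It remains to fix the sign. Since $\xi\ne1$, the function $z\mapsto z^{1/2}(\xi/z)^{1/2}$ on the unit circle takes each of the two square roots of $\xi$ on a nonempty open arc. Keep all the other archimedean components in fixed small arcs, and place $\nu_2$ in one or the other of these two arcs. The two choices give opposite signs in (12). One of them gives $m\lambda$. ∎

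## 8. Proof of Corollary F

**(a)** Take $F=4+(m^2-8)y+4y^2$. For odd $m\geq5$ it is admissible, with $d=m^2$ and $\kappa=-i$.

Here $Q=(2T^2-2)^2+m^2T^2$, so $K=K_0[\sqrt{-1}]$. The two 2-adic values of $T^2$ have valuations $2$ and $-2$, so both lie in $\mathbb Q_2$. Since $-1$ is not a square in $\mathbb Q_2$, there is a negative special prime $\mathfrak p$.

For $m>5$, $F$ is irreducible. For $m=5$, $\mathfrak p$ belongs to the factor with $\tau_2=1/2$. In both cases Theorem B applies with $\varepsilon=(1,1)$ and $S=\{\mathfrak p\}$. Since $\tau_1\tau_2=1$, we have $2(1+i\tau_1)(1+i\tau_2)=im$. The critical value is $(-1)(-i)(im)=-m$.

**(b)** If $a$ is not a square, then $-\sqrt a+i\sqrt b$ is a Galois conjugate of the critical value $\sqrt a+i\sqrt b$. So let $a=m^2$ with $m\geq1$. Then either $m$ is odd and $4\mid b$, or $m$ is even and $b\equiv3\bmod4$.

Write $m=\alpha+\beta$ with integers $\alpha>0$ and $\beta\ne0$ such that $b+4\alpha\beta>0$. Put
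$$F=\alpha^2+(b+2\alpha\beta)y+\beta^2y^2.$$
Its discriminant $b(b+4\alpha\beta)$ is positive. Modulo 4 it is one of $1$, $y^2$, $1+y+y^2$ and $-y$. So $F$ is admissible, with $F(1)=d$ and $\kappa=1$. Since $Q=(\alpha T^2+\beta)^2+bT^2$, we have $K=K_0[\sqrt{-b}]$.

Let $p<q$ be the two smallest primes at which the Kronecker character $\big(\frac{-b}{\cdot}\big)$ equals $-1$. If $p\mid\alpha$, the middle coefficient of $F$ is a $p$-adic unit. Then exactly one $p$-adic value of $T^2$ has negative valuation. It lies in $\mathbb Q_p$, so it gives a negative special prime $\mathfrak p$. In the same way, $q\mid\beta$ gives a positive special prime $\mathfrak q$.

- Suppose $m>pq$. Choose $\alpha,\beta>0$ with $p\mid\alpha$ and $q\mid\beta$. Theorem B applies with $S=\{\mathfrak p,\mathfrak q\}$ and one of $\varepsilon=\pm(1,-1)$.
- Suppose $m\le pq$ and $b>4p^2(q+1)$. Let $\alpha$ be the least multiple of $p$ exceeding $m$. Then $-p\le\beta<0$ and $b+4\alpha\beta>0$. Theorem B applies with $S=\{\mathfrak p\}$ and one of $\varepsilon=\pm(1,1)$.

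In both cases $\alpha\prod_j(1+i\varepsilon_j\tau_j)$ has real part $\alpha+\beta=m$ and modulus $\sqrt d$. So $-m\pm i\sqrt b$ is $d$-critical.

Pollack [P, Thm 1.1] proved the following. For each $\epsilon>0$ there is $c>0$ such that, for all large $b$, every nontrivial character modulo $b$ takes values outside $\{0,1\}$ at more than $b^c$ primes up to $b^{1/(4\sqrt e)+\epsilon}$.

So $p,q\le b^{1/4}$ for large $b$, and then the two cases cover every $m$. For each of the finitely many remaining $b$, the first case covers all large $m$.

**(c)** Let $\zeta=e(1/n)$ and $F=\prod_k(1+4\sin^2(k\pi/n)\,y)$. This polynomial is irreducible with $a=1$. Here $K=\mathbb Q(\zeta)$ and $T=\zeta-\zeta^{-1}$. The value $F(1)=L_n'$ is odd, because $1+\zeta+\zeta^{-1}$ is prime to 2 for odd $n\ge5$.

We have $F(y^2)=h(y)h(-y)$ with $h=\prod_k\big(1+(\zeta^k-\zeta^{-k})y\big)$. Modulo 2, $h$ is congruent to the integer polynomial $\prod_k\big(1+(\zeta^k+\zeta^{-k})y\big)$. So (10) holds with $\eta=1$.

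If $n$ is a prime power, then $(1-\zeta)$ is a positive special prime, and Theorem B gives every $\varepsilon$ with $n(S)=0$. Otherwise $g$ is even, and the vectors with $\sum\varepsilon_k\equiv0\bmod4$ are obtained with $S=\emptyset$. ∎

### Two differences from [B2]

Both remarks refer to the August 2022 version of [B2]. Neither affects its main theorem.

1. When $n$ is not a prime power, $\zeta-\zeta^{-1}$ is a unit. Theorem C(b) then shows that there is no principally polarized abelian variety with complex multiplication by $\mathbb Z[\zeta]$ whose CM type has $\sum\varepsilon_k\equiv2\bmod4$. So [B2, Cor. 7.8] needs a parity restriction. The reason is that the Artin symbol of a principal ideal $(x)$ there is the sign of the norm of $x$, which need not be trivial. We do not know whether the products with the other parity are always critical up to sign.

2. For $F=(2+y)(6+y)$ and $\varepsilon=(1,1)$, Theorem B gives $-(\sqrt2+i)(\sqrt6+i)$, whereas [B2, Prop. 6.4] states a plus sign. In the second case of [B2, §8.5], the lower right block of $\sigma$ is $\delta_0+\gamma_0\mathbf p$ rather than $\delta_0$. So the sign criterion used there does not apply.

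## References

[B1] Y. Benoist, *Convolution and square in abelian groups I*, arXiv:2205.08749.

[B2] Y. Benoist, *Convolution and square in abelian groups II*, arXiv:2208.02528.

[B3] Y. Benoist, *Convolution and square in abelian groups III*, arXiv:2401.03716.

[BT] E. Bayer-Fluckiger and L. Taelman, *Automorphisms of even unimodular lattices and equivariant Witt groups*, arXiv:1708.05540.

[BL] C. Birkenhake and H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BCLPS] R. van Bommel, E. Costa, W. Li, B. Poonen and A. Smith, *Abelian varieties of prescribed order over finite fields*, arXiv:2106.13651.

[DH] S. DiPippo and E. Howe, *Real polynomials with all roots on the unit circle and abelian varieties over finite fields*, arXiv:math/9803097.

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[P] P. Pollack, *Bounds for the first several prime character nonresidues*, Proc. Amer. Math. Soc. 145 (2017), 2815–2826.

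[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[T] T. Thomas, *The character of the Weil representation*, arXiv:math/0610644.

[We] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964), 143–211.

[Wo] M. M. Wood, *Rings and ideals parameterized by binary $n$-ic forms*, J. London Math. Soc. 83 (2011), 208–231.
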